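\documentclass[aps,pre,onecolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\bk}{{\bf k}}
\newcommand{\bz}{{\bf z}}
\newcommand{\Prob}{{\rm Prob}}
\begin{document}
\title{Exact Lower Bound on the Fluctuation Pressure of Membranes Between Walls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the constant in the pressure law of a membrane between parallel walls satisfies $\alpha>\pi^2/128=0.0771\ldots$. This follows from a nonperturbative comparison: in every convex confining potential, the free energy per area of a membrane is at least the ground-state energy of a quantum particle of mass $16$ in the same potential. The comparison is sharp, with equality for harmonic potentials. It also covers stacks of membranes, where it gives $\alpha_\infty\ge\pi^2/96=0.1028\ldots$ and excludes several published values.
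\end{abstract}
\maketitle

\section{Pressure of a Confined Membrane}

A tensionless membrane of bending stiffness $\kappa$, enclosed by two walls a distance $d$ apart, pushes on them with the pressure~\cite{helfrich}
\begin{equation}
\label{law}
p=\alpha\frac{k_B^2T^2}{\kappa(d/2)^3}.
\end{equation}
The universal number $\alpha$ has so far only been estimated. Successive Monte-Carlo simulations~\cite{jk,jkm,gk} gave
\begin{equation}
\label{mc}
\alpha^{\rm MC}=0.060\pm0.003,\qquad 0.079\pm0.002,\qquad 0.0798\pm0.0003 .
\end{equation}
Kleinert~\cite{kleinert} noticed that many Feynman diagrams of the membrane are proportional to those of a particle in a box. Treating all diagrams in this way gives the approximation $\alpha\approx\pi^2/128$, a value also found in Ref.~\cite{janke}. Bachmann, Kleinert, and Pelster~\cite{bkp} evaluated the true diagrams through four loops, and Kastening~\cite{kastening} through six. Their extrapolations to hard walls are, respectively,
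\begin{equation}
\label{vpt}
\alpha^{\rm th}\approx0.0797149,\qquad \alpha^{\rm th}=0.0821\pm0.0005 .
\end{equation}
Both rest on assumptions about the convergence of a resummed series, and the second disagrees with the best simulation. The free energy of the lattice model has been studied rigorously~\cite{sakagawa}, but we know of no proven bound close to these numbers.

The purpose of this paper is to obtain a statement about $\alpha$ which needs no truncation or extrapolation. We prove that
\begin{equation}
\label{main}
\alpha>\frac{\pi^2}{128}=0.077106\ldots .
\end{equation}
The bound lies $3.4\%$ below the last value in (\ref{mc}) and $6.1\%$ below the six-loop value. It does not decide between the two. It is a special case of the sharp inequality (\ref{theorem}), which holds for all convex confining potentials and any number of membranes.

\section{Comparison of the Membrane with a String}

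We set $\kappa=k_BT=1$ and consider a field $\varphi=\varphi_0+\psi$ with $N$ components on a periodic square of side $L$. Here $\varphi_0$ is constant, and $\psi$ is the Gaussian field with propagator $1/k^4$ for $\bk\ne0$. No ultraviolet cutoff is imposed. Let $V:\mathbb R^N\to[0,\infty]$ be convex, lower semicontinuous, finite on some open set, and of at least quadratic growth. The free energy per area is
\begin{equation}
\label{free}
f(V)=\liminf_{L\to\infty}\Big[-\frac1{L^2}\ln\sup_{\varphi_0}Z(\varphi_0)\Big],\qquad
Z(\varphi_0)=\Big\langle e^{-\int V(\varphi_0+\psi)}\Big\rangle .
\end{equation}
Hard walls correspond to $V=0$ on $[-d/2,d/2]$ and $V=\infty$ elsewhere. The curvature energy is invariant under a common rescaling of ${\bf x}$ and $\varphi$, so in this case $f=4\alpha/d^2$, which gives (\ref{law}). Integrating over $\varphi_0$ between the walls gives at most $d\sup Z$, so our bound also holds with that convention.

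Our general result is
\begin{equation}
\label{theorem}
f(V)\ \ge\ E_0(V)\equiv\text{lowest eigenvalue of }\ \hat H=-\frac1{32}\nabla^2+V\ \text{ in }\mathbb R^N,
\end{equation}
\emph{with strict inequality if $V=\infty$ outside a bounded set.} For $N=1$ and $V=m^4\varphi^2/2$, both sides equal $m^2/8$. The constant $1/32$ therefore cannot be increased.

The energy $E_0$ is the free energy per length of a string with elastic energy $8\int dx\,\varphi'^2$. We shall prove (\ref{theorem}) by turning the exact state of the membrane into a trial state for this string.

\subsection{Decomposition into Scales}

Write $q=k^2$ for the membrane and $q=4|k|$ for a closed string of length $L$. Both systems have the propagator $1/q^2$. For $L\to\infty$, both have $r/4\pi$ modes with $q\le r$ per unit volume. This coincidence underlies the approximation of Ref.~\cite{kleinert}.

We build each Fourier amplitude from Brownian increments,
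\begin{equation}
\psi_\bk=\int_q^\infty d\beta_\bk(r),\qquad \mean{|d\beta_\bk(r)|^2}=2r^{-3}dr\quad\text{per component},
\end{equation}
which are independent except for $\beta_{-\bk}=\beta_\bk^*$. Their Fourier sum over $0<q\le r$ at fixed $r$ defines the \emph{local noise} $d\zeta_{\bf x}(r)$, and $\psi({\bf x})=\int d\zeta_{\bf x}(r)$. At a given point, this is a white noise of variance $h_L^2(r)\,ds$, where
\begin{equation}
ds=\frac{dr}{2\pi r^2},\qquad \lim_{L\to\infty}h_L(r)=1 .
\end{equation}
For the string, $h_L\le1$.

Let $\zeta$ be a white noise of variance $ds$. Every square-integrable functional of $\zeta$ has an orthogonal Wiener--It\^o expansion
\begin{equation}
\Phi=\Phi_0+\sum_{n\ge1}\int_{r_1>\dots>r_n}\Phi_n(r_1,\dots,r_n)\,d\zeta(r_1)\cdots d\zeta(r_n),
\end{equation}
with component indices suppressed. We subtract the free field by setting $\tilde\Phi_1=\Phi_1-{\bf 1}$ and $\tilde\Phi_n=\Phi_n$ for $n\ge2$. For a positive weight $M(r_1,\dots,r_n)$, let
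\begin{equation}
Q_M(\Phi)=\frac12\sum_{n\ge1}\int_{r_1>\dots>r_n}M\,|\tilde\Phi_n|^2\,d^ns .
\end{equation}

We now release the increment $d\beta_\bk(r)$ at a time $y(r,q)$ that increases with $r$. Let $C(y,\bk)$ be the variance of $\psi_\bk$ not yet released at time $y$. A nonanticipating drift $u_\bk(y)$, with $\bk\neq0$, shifts the field by $U_\bk=\int u_\bk\,|dC|$, and
\begin{equation}
\label{control}
-\ln Z(\varphi_0)\le\Big\langle\int V(\varphi_0+\psi+U)\Big\rangle+\frac12\sum_\bk\int\mean{|u_\bk|^2}\,|dC| .
\end{equation}
Equality is attained by F\"ollmer's drift, on a filtered space in which the $\beta_\bk$ are Brownian motions. That drift is determined by the Gibbs measure and is thus translation covariant. For both facts see Refs.~\cite{follmer,bd} and Proposition~1 and Theorem~2 of Ref.~\cite{lehec}. The proofs, by Girsanov's theorem, apply equally to countably many modes. We call the last term in (\ref{control}) the cost.

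The use of (\ref{control}) with a scale as time follows Barashkov and Gubinelli~\cite{bg}. The choice $y=r$ corresponds to Litim's cutoff~\cite{litim}.

\subsection{From the Membrane to a Local Functional}

For the membrane, we delay the increments of smallest momentum:
\begin{equation}
y(r,q)=\begin{cases}r,&q>\varepsilon r,\\ Dr,&q\le\varepsilon r,\end{cases}
\qquad\varepsilon=\frac1{12},\qquad D=\frac75 .
\end{equation}
The unreleased variance is then
\begin{equation}
\label{C}
C(y,\bk)=\begin{cases}D^2/y^2,&q\le\varepsilon y/D,\\ \varepsilon^2/q^2,&\varepsilon y/D\le q\le\varepsilon y,\\ 1/y^2,&\varepsilon y\le q\le y,\\ 1/q^2,&q\ge y.\end{cases}
\end{equation}
Let the $\bk_i$ be independent and uniform in the disks $k_i^2\le r_i$. We define the \emph{membrane weight}
\begin{equation}
\label{w}
w(r_1,\dots,r_n)=\mean{C(y_*,\bk_1+\dots+\bk_n)},\qquad y_*=\max_i y(r_i,k_i^2).
\end{equation}
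We claim that, if $f(V)$ is finite, there is a functional $\Phi$ with
\begin{equation}
\label{step1}
f(V)\ge\mean{V(\Phi)}+Q_{1/w}(\Phi).
\end{equation}

Choose a sequence of $L$ and $\varphi_0$ realizing (\ref{free}), and take F\"ollmer's drift. With $\varphi=\varphi_0+\psi+U$ and the cost per area $e_L$, we have $\mean{V(\varphi(0))}+e_L\to f$. Identify $d\zeta$ with $d\zeta_0/h_L$ where $h_L>0$, and let $\Phi^L$ be the conditional expectation of $\varphi(0)$ given this noise. Jensen's inequality gives $\mean{V(\Phi^L)}\le\mean{V(\varphi(0))}$. Hence the $\Phi^L$ are bounded in mean square, and a subsequence converges weakly to some $\Phi$. By convexity and lower semicontinuity,
\begin{equation}
\label{lsc}
\mean{V(\Phi)}\le\liminf\mean{V(\varphi(0))}.
\end{equation}

To bound the cost, take a test functional $J$ of zero mean with finitely many bounded kernels $j_n$, compactly supported in $(0,\infty)^n$. Let $J_\bk$ be the Fourier amplitudes of its translates, and $J_\bk(y)$ their conditional expectations at time $y$. Then
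\begin{equation}
\mean{J\cdot U(0)}=\frac1{L^2}\sum_{\bk\neq0}\int\mean{J_\bk^*(y)\cdot u_\bk(y)}\,|dC|
\le e_L+\frac1{2L^2}\sum_{\bk\ne0}\int\mean{|J_\bk(y)|^2}\,|dC| .
\end{equation}
A product of increments $(r_i,\bk_i)$ contributes to $J_\bk(y)$ exactly when $\sum\bk_i=\bk$ and $y\ge y_*$. Its time integral therefore yields $C(y_*,\bk)$. The last term is thus at most $\frac12\sum\int w_L|j_n|^2d^ns$, where $w_L\le D^2/r_1^2$ is the average (\ref{w}) over lattice momenta. These Riemann sums converge to $w$. The left-hand side equals $\mean{J\cdot\Phi^L}-\mean{J\cdot\psi(0)}$, so that
\begin{equation}
\liminf e_L\ge\sum_n\int\Big(j_n\cdot\tilde\Phi_n-\frac12w|j_n|^2\Big)d^ns .
\end{equation}
The supremum over the $j_n$ is $Q_{1/w}(\Phi)$. Together with (\ref{lsc}), this proves (\ref{step1}).

\subsection{From a Local Functional to the String}

For the string we take $y=r$, so that $1/C=\max(y^2,q^2)$. Let the $\omega_i$ be independent and uniform in $[-r_i,r_i]$. We define the \emph{string weight}
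\begin{equation}
\label{B}
B(r_1,\dots,r_n)=\big\langle\max\big[r_1^2,(\omega_1+\dots+\omega_n)^2\big]\big\rangle .
\end{equation}
We claim that every square-integrable $\Phi$ obeys
\begin{equation}
\label{step2}
E_0(V)\le\mean{V(\Phi)}+Q_B(\Phi).
\end{equation}

The potential is an increasing limit of convex Lipschitz potentials that grow at infinity. Their ground-state energies tend to $E_0(V)$ by monotone convergence of quadratic forms. We may thus take $V$ to be Lipschitz. We may also assume that there are only finitely many kernels, that $\tilde\Phi_n=0$ for $r_1>\Lambda$, and that $\Phi_n=0$ for $r_n<\delta$. Such a truncation changes $\Phi$ arbitrarily little in mean square and raises $Q_B$ by at most $N\delta/4\pi$.

Set $U(x)=\Phi[\zeta_x]-\Phi_0-\psi(x)$, whose kernels are the $\tilde\Phi_n$. Its spatial average has mean square $O(1/L)$ and may be dropped. For $k\ne0$, let $U_k(y)$ be the conditional expectation of $U_k$ at time $y$, and choose
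\begin{equation}
u_k(y)=\int_0^y\frac{dU_k(y')}{C(y',k)} .
\end{equation}
Interchanging the integrations gives
\begin{equation}
\int u_k\,|dC|=U_k,\qquad \int\mean{|u_k|^2}\,|dC|=\int\frac{d\mean{|U_k(y)|^2}}{C(y,k)} .
\end{equation}
A product of increments $(r_i,k_i)$ enters $U_k(y)$ at time $r_1$, with $k=\sum k_i$. By dominated convergence, the cost per length tends to $Q_B(\Phi)$ and the potential energy per length to $\mean{V(\Phi)}$.

By the Feynman--Kac formula, $\int d^N\varphi_0\,Z(\varphi_0)=(\pi L/8)^{N/2}\,{\rm Tr}\,e^{-L\hat H}$. Since $V$ is Lipschitz, the ball $|\varphi_0-\Phi_0|\le1/L$ contributes at least ${\rm const}\times L^{-N}Z(\Phi_0)$ to this integral. Therefore $\liminf[-L^{-1}\ln Z(\Phi_0)]\ge E_0$, and (\ref{control}) yields (\ref{step2}).

It remains to compare the weights. For $n=1$ we have $1/w=B=r_1^2$. In the next section we prove that
\begin{equation}
\label{key}
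wB<1\qquad\text{for all }n\ge2\text{ and all }r_1\ge\dots\ge r_n>0 .
\end{equation}
Equations (\ref{step1}) and (\ref{step2}) then give (\ref{theorem}).

If $V=\infty$ outside a bounded set, the functional in (\ref{step1}) is bounded. It is not constant, since a constant has $Q_{1/w}=\infty$. A nonconstant Gaussian variable is unbounded, so some kernel with $n\ge2$ is nonzero. Hence $Q_B<Q_{1/w}$, and (\ref{theorem}) is strict.

\section{Evaluation of the Weights to All Orders}

The product $wB$ is scale invariant, so we set $r_1=1$. We abbreviate
\begin{equation}
\sigma=\sum_{i\ge2}r_i,\qquad\rho=\sum_{i\ge2}r_i^2,\qquad S=1+\sigma,\qquad R=1+\rho .
\end{equation}
Since $r_i\le1$, we have $\rho\le\min(\sigma,\sigma^2)$. For $1\le\sigma\le2$ we also have $\rho\le1+(\sigma-1)^2$.

\subsection{Basic Estimates}

The string weight is bounded above by each of
\begin{equation}
\label{Bs}
B_0=1+\frac{\rho(4+\sigma)}{24},\qquad B_1=1+\frac\rho6+0.0512\,\rho^{3/2},\qquad B_2=\frac R3+\frac{0.943}{\sqrt R}.
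\end{equation}
To see this, put $Y=\sum_{i\ge2}\omega_i$, so that $\mean{Y^2}=\rho/3$. Integration over $\omega_1$ gives $B\le1+\mean{Y^2}/2+\mean{|Y|^3}/6$. Now $Y$ is one coordinate of a sum of isotropic three-dimensional vectors of lengths $r_i$. This gives $\mean{|Y|^3}\le\sigma\rho/4$, and hence $B_0$. The third absolute moment of a sum of independent symmetric uniform variables is at most that of a Gaussian of equal variance~\cite{lo}, which gives $B_1$. Finally, $B=R/3+\mean{(1-\omega^2)_+}$, where $\omega=\sum_i\omega_i$ and $x_+=\max(x,0)$. By Ball's cube-slicing theorem~\cite{ball}, the density of $\omega$ is at most $(2R)^{-1/2}$. This gives $B_2$.

For the membrane weight we need two facts. First, let the $\bk_i$ be independent and uniform on plane sets of areas $\pi a_i$, and let a set $E$ have area $\pi a$. Then
\begin{equation}
\label{small}
\Prob\Big(\sum\bk_i\in E\Big)\le\frac{2a}{a+\sum a_i}.
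\end{equation}
Indeed, replacing all sets by centered disks can only increase the probability~\cite{bll}. The probability is then $\pi a$ times the density at the origin of $\sqrt a\,\bz+\sum\sqrt{a_i}\,\bz_i$, with $\bz,\bz_i$ independent and uniform in the unit disk. The polydisc-slicing theorem of Oleszkiewicz and Pe{\l}czy\'nski~\cite{op} states that this density is at most $2/[\pi(a+\sum a_i)]$.

Second, a uniform point in a disk is the plane projection of a uniform point on a sphere in four dimensions, as exploited in Ref.~\cite{cst}. Hence $\bk=\sum\bk_i$ is the projection of a sum $X$ of isotropic four-vectors of lengths $\sqrt{r_i}$. Given $v=|X|^2$, the variable $q=k^2$ is uniform in $[0,v]$. Moreover $\mean v=S$ and $\mean{v^2}=(3S^2-R)/2$. For $y\le S$, Schwarz's inequality gives
\begin{equation}
\label{two}
y^2\mean{\min(y^{-2},q^{-2})}=1-\mean{(1-y/v)_+^2}\le1-\frac{2(S-y)^2}{3S^2-R}.
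\end{equation}

We shall also use the following \emph{chord rule}. Let $F$ and $B$ be positive and convex on an interval, with $F$ decreasing and $B$ increasing. Replacing both by their chords shows that $FB$ exceeds its larger endpoint value by at most $|\Delta F\,\Delta B|/4$, where $\Delta$ denotes the change across the interval.

\subsection{Few Comparable Scales: $\rho\le1.86$}

Here it suffices to replace $y_*$ by the earlier time $y(1,k_1^2)$, which equals $D$ with probability $\varepsilon$ and is otherwise $1$. With $\bk'=\sum_{i\ge2}\bk_i$ and $\tilde\bk=\bk'+\sqrt\varepsilon\,\bz$, we get
\begin{equation}
\label{first}
w\le\mean{C(1,\bk)}-\varepsilon\mean{C(1,\tilde\bk)-C(D,\tilde\bk)} .
\end{equation}
For $y=1$ and $y=D$, Eq.~(\ref{C}) reads $C(y,\bk)=\min(y^{-2},q^{-2})+b_y(q/\varepsilon)$, where
\begin{equation}
b_1(x)=\int_{1/D}^1\frac{2\,dy}{y^3}\,\Theta(y-x),\qquad b_D(x)=\int_1^D\frac{2\,dy}{y^3}\,\Theta(y-x).
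\end{equation}
Let $P_y=\Prob(|\bk'+\sqrt{\varepsilon y}\,\bz|\le1)$ for $y\le1$. Exchanging the roles of two disks gives $\Prob(k^2\le\varepsilon y)=\varepsilon yP_y$. Their overlap decreases with their distance, so
\[
\Prob(\tilde k^2\le1/y)=\Prob(|\sqrt y\,\bk'+\sqrt{\varepsilon y}\,\bz|\le1)\ge P_y .
\]
Using also $\min(1,q^{-2})-\min(D^{-2},q^{-2})=\int_{1/D}^12y\,\Theta(1/y-q)\,dy$, we turn (\ref{first}) into
\begin{equation}
\label{split}
w\le1-\mean{(1-1/v)_+^2}+\chi,\qquad
\chi=\varepsilon\int_{1/D}^12(y^{-2}-y)P_y\,dy-\varepsilon\mean{G(k'/\sqrt\varepsilon)} .
\end{equation}
Here $G(\ell)$ is the average of $(b_1-b_D)(|\bz+\ell{\bf e}|^2)$ over $\bz$, with a unit vector ${\bf e}$.

The function $b_1-b_D$ changes sign once, from positive to negative, and its integral $2(D-1)^2/D$ is positive. Since $\tilde\bk$ has a radially decreasing density, $\mean G\ge0$. Furthermore $G(0)=\int_{1/D}^12(y^{-2}-y)\,dy=76/245$, and $P_y\le2/S$ by (\ref{small}). With $\Gamma=G(0)-G$, we obtain
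\begin{equation}
\label{chi}
\chi\le\eta\min(1,2/S),\qquad \chi\le\varepsilon\mean{\Gamma(k'/\sqrt\varepsilon)},\qquad \eta=\frac{19}{735}<0.02586 .
\end{equation}
We distinguish four ranges of $\sigma$.

\emph{(i) $\sigma\le0.1$.} Let $t$ be the length of the four-vector projecting to $\bk'$, so that $\mean{t^2}=\sigma$ and $\mean{t^4}\le3\sigma^2/2$. At fixed $t$, the vector $\bk'$ is uniform in a disk of radius $t$. Equation (\ref{split}), the bound $\chi\le\eta$, and the bound by $\Gamma$ all hold conditionally on $t$.

We have $v=1+2tc+t^2$, where $c$ has the density $(2/\pi)\sqrt{1-c^2}$. The conditional average $h(t)$ of $(1-1/v)_+^2$ increases with $t$, again by the overlap of disks. We use $\mean{c_+}=2/(3\pi)$, $\mean{c_+^2}=1/8$, and $\mean{c_+^4}=1/16$. The inequalities of Schwarz and Minkowski then give
\begin{equation}
\label{h}
h(t)\ge\frac{\mean{(v-1)c_+}^2}{\mean{v^2c_+^2}}
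\ge\frac{t^2}2\left(\frac{1+0.848\,t}{1+\sqrt2\,t+t^2}\right)^2\ge\frac{t^2}2(1-0.6\,t)_+^2 .
\end{equation}
Next, $G'$ is an integral over the boundary of the unit disk. Integrating by parts along this circle yields
\begin{equation}
\Gamma'(\ell)=\frac4\pi\left[\int_{1/D}^1-\int_1^D\right]\frac{dx}{x^3}
\left[1-\frac{(x-1-\ell^2)^2}{4\ell^2}\right]_+^{1/2}.
\end{equation}
The square root at $x=1-\tau$ is at most that at $x=1+\tau$, and at most $(1-\tau^2/4\ell^2)_+^{1/2}$. Therefore
\begin{equation}
\Gamma'(\ell)\le\frac4\pi\int_0^{2/7}d\tau\left[\frac1{(1-\tau)^3}-\frac1{(1+\tau)^3}\right]\Big(1-\frac{\tau^2}{4\ell^2}\Big)_+^{1/2}
\le\min(0.36,\,13.6\,\ell^2),
\end{equation}
where the second entry uses that the bracket is at most $8\tau$. Integration gives $\Gamma\le\min(0.83\,\ell^2,\,0.421\,\ell^{3/2})$. Averaging over the disk, we find
\begin{equation}
\chi(t)\le\min(0.415\,t^2,\ 0.13\,t^{3/2},\ \eta).
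\end{equation}
We use these three bounds for $t\le0.11$, for $0.11\le t\le0.4$, and for $t\ge0.4$, respectively. In the last range, $h(t)\ge h(0.4)>0.046$. Together with (\ref{h}), this shows that $h-\chi\ge0.02\min(t^2,1)\ge0.02(t^2-t^4/4)$ for all $t$. Consequently $1-w\ge0.019\,\sigma$, whereas $B_0-1\le0.0171\,\sigma$. Thus $w<2-B_0\le1/B_0$.

\emph{(ii) $0.1\le\sigma\le0.3$.} We average (\ref{h}) by Jensen's inequality with the weight $t^2$, using $\mean{t^3}\le\sqrt{3/2}\,\sigma^{3/2}$. This gives
\begin{equation}
2-w-B_0\ge\frac\sigma2(1-0.735\sqrt\sigma)^2-\eta-\frac{\sigma^2(4+\sigma)}{24}.
\end{equation}
The right-hand side is concave, and it exceeds $0.001$ at both endpoints.

For $\sigma\ge0.3$ we combine (\ref{two}), (\ref{split}), and (\ref{chi}) to
\begin{equation}
\label{W}
w\le W\equiv1-\frac{2\sigma^2}{3S^2-R}+\eta\min(1,2/S).
\end{equation}
At fixed $\rho$, this decreases with $\sigma$. Since we shall use $B_1$ for $\sigma\ge1.1$, we may assume $\sigma\le1.93$. In this range $\partial_\rho\ln W>-0.04$, while $\partial_\rho\ln B_{0,1}>0.1$. It therefore suffices to consider the largest $\rho$ allowed by $\sigma$.

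\emph{(iii) $0.3\le\sigma\le1$.} With $\rho=\sigma^2$, the inequality $WB_0<1$ reads
\begin{equation}
\frac{\sigma^2}{1+3\sigma+\sigma^2}+\frac1{1+\sigma^2/6+\sigma^3/24}-1>\eta .
\end{equation}
On $[0.3,0.5]$, the second derivatives of the two fractions are below $0.17$ and $-0.28$, respectively. On $[0.5,1]$, both are negative. The left-hand side is thus concave. Its endpoint values exceed $0.029$ and $0.027$, which proves the inequality.

\emph{(iv) $1\le\sigma\le1.93$.} With $\rho=1+(\sigma-1)^2$, Eq.~(\ref{W}) becomes
\begin{equation}
\label{W2}
W=\frac4{4+\sigma}+\frac{2\eta}{1+\sigma}.
\end{equation}
The chord rule and the first two blocks of Table~\ref{tab} give $wB<1$.

\subsection{Many Comparable Scales: $R\ge2.86$}

This is the region in which the delay is needed. We start from
\begin{equation}
w=\mean{C(D,\bk)}+\int_1^Ddy\,\mean{-\partial_yC(y,\bk)\,\Theta(y-y_*)} .
\end{equation}
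The first term is at most $A(S)$, for which we take
\begin{align}
\label{A1}
A(S)&=\frac1{D^2}\left[1-\frac{2(S-D)^2}{3S^2-R}\right]+\frac2{21S}&&(R\le4),\\
\label{A2}
A(S)&=\frac{20}{7(S+3.85)}+\frac2{21S}&&(R\ge4).
\end{align}
The term $2/(21S)$ bounds $\mean{b_D}$ by (\ref{small}). The rest of (\ref{A1}) is (\ref{two}). For (\ref{A2}), put $x=S/D\ge20/7$. Then (\ref{small}) gives
\[
D^2\mean{\min(D^{-2},q^{-2})}\le\int_1^x\frac{4\,dy}{y^2(x+y)}+\frac1{x^2}
=\frac4x-\frac{3+4\ln[(x+1)/2]}{x^2}\le\frac4{x+2.75}.
\]
The last step is equivalent to $3+4\ln[(x+1)/2]\ge11x/(x+2.75)$. This holds at $x=20/7$, and beyond that point the left-hand side grows faster.

In the second term, $y_*\le y$ means that none of the $\nu(y)$ increments with $r_i>y/D$ is delayed. This has probability $\lambda^{\nu(y)}$, where $\lambda=1-\varepsilon=11/12$. Under this condition, the $\bk_i$ are independent and uniform on sets of areas at least $\pi\lambda r_i$. By (\ref{C}),
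\[
-\partial_yC=2y^{-3}\,[{\bf 1}_{E_1}+(D^2-1){\bf 1}_{E_2}],\qquad
E_2=\{q<\varepsilon y/D\},\quad E_1=E_2\cup\{\varepsilon y<q<y\}.
\]
The sets $E_1$ and $E_2$ have the areas $41\pi y/42$ and $5\pi y/84$. By (\ref{small}), the conditional average of $-\partial_yC$ is at most
\begin{equation}
\mu(y)=\frac4{y^2}\left[\frac1{y+77S/82}+\frac{24}{385S}\right].
\end{equation}
The bracket is concave in $1/y$, so Jensen's inequality gives
\begin{equation}
\int_1^D\mu\,dy\le K(S)\equiv\frac87\left[\frac1{7/6+77S/82}+\frac{24}{385S}\right].
\end{equation}

Let $\theta(y)$ be the fraction of $\rho$ contributed by the $r_i\le y/D$. Then $\nu(y)\ge1+\rho[1-\theta(y)]$, and convexity gives $\lambda^{\nu(y)}\le[1-\theta(y)]\lambda^R+\theta(y)\lambda$. Let $\theta$ be the average of $\theta(y)$ with the weight $\mu$. Since $y^2\mu$ decreases, the region $y\ge Dr_i$ carries at most the fraction $(1/r_i-1)/(D-1)$ of this weight. Multiplying by $r_i^2$ and summing, we find $S\ge S_\theta\equiv R+0.4\,\theta\rho$. Both $A$ and $K$ decrease with $S$, so that
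\begin{equation}
\label{F}
w\le F(\theta)\equiv A(S_\theta)+K(S_\theta)\,[(1-\theta)\lambda^R+\theta\lambda],\qquad0\le\theta\le1 .
\end{equation}

We first reduce the problem to $\theta=0$. For $R\le4$, the argument $S=S_\theta$ lies in $[2.86,5.2]$. There we have
\[
-A'\ge0.725\,\frac{S-D}{S^3}\ge\frac{0.1}S\ge0.094K,\qquad -\lambda^RK'\ge\frac{\lambda^4K}{S+1.25}\ge0.109K .
\]
Since $\lambda-\lambda^R\le0.08\rho$, it follows that $F'(\theta)\le\rho K(0.08-0.4\times0.203)<0$.

For $R\ge4$, both $(S+3.85)A$ and $(S+3.85)K$ decrease with $S$. Replacing them by their values at $S=R$ bounds $F(\theta)$ by a ratio of two linear functions of $\theta$. This ratio is largest at an endpoint. At $\theta=0$ it equals $F(0)$, and at $\theta=1$ it is at most
\[
\frac{4.134+0.62/R+2.91/(R+1.24)}{1.4R+3.45}.
\]
Multiplied by $B_2\le R/3+0.472$, this is below $(1.378R+3.24)/(1.4R+3.45)<1$.

We are left with
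\begin{equation}
\label{F0}
F(0)=A(R)+\lambda^RK(R).
\end{equation}
This is convex and decreasing in $R$ for either form of $A$. For (\ref{A1}), convexity follows by writing the bracket at $S=R$ as $1/3+2D^2/R-2(D-1/3)^2/(R-1/3)$. The chord rule and the last two blocks of Table~\ref{tab} give $F(0)B_1<1$ for $2.86\le R\le6$.

For $R\ge6$ we have $3B_2\le R+1.16$, $(R+1.16)K(R)\le1.29$, and $(R+3.85)\lambda^R\le5.92$. Hence
\begin{equation}
3F(0)B_2\le\frac{20}7+0.114-\frac{7.68-1.29\times5.92}{R+3.85}<3 .
\end{equation}
This completes the proof of (\ref{key}), and with it the proof of (\ref{theorem}).

\section{Bounds for the Pressure Constants}

For one membrane between hard walls, $E_0=\pi^2/(32d^2)$. Comparison with $f=4\alpha/d^2$ proves (\ref{main}).

The smooth potential of Refs.~\cite{kleinert,bkp} is $V=(m^4/2g)\tan^2(\pi\varphi/d)$ for $|\varphi|<d/2$, with $g=\pi^2/d^2$. It is convex, and the ground state of $\hat H$ is a power of $\cos(\pi\varphi/d)$. At every coupling strength we obtain
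\begin{equation}
f>\frac g{64}\left(1+\sqrt{1+\frac{64m^4}{g^2}}\right)=\frac{m^2}8+\frac g{64}+\frac{g^2}{1024\,m^2}+\dots .
\end{equation}
The sum of the particle-in-a-box series is therefore a lower bound along the whole crossover from harmonic to hard walls. This agrees with the diagrams of Ref.~\cite{bkp}, where the first two terms are the same and the third is larger by a factor $1.114$.

For a stack of $N$ impenetrable membranes, $V$ vanishes on the convex set $-d/2\le\varphi_1\le\dots\le\varphi_N\le d/2$ and is infinite elsewhere. The constant $\alpha_N$ is defined by $f=N\alpha_N(N+1)^2/d^2$~\cite{stack}. As is well known for strings~\cite{gk}, $E_0$ is the energy of $N$ free fermions, here $(\pi^2/32d^2)\sum_{j=1}^Nj^2$. Thus
\begin{equation}
\label{stack}
\alpha_N>\frac{\pi^2}{192}\,\frac{2N+1}{N+1},\qquad
\alpha_\infty\equiv\liminf_{N\to\infty}\alpha_N\ge\frac{\pi^2}{96}=0.10280\ldots .
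\end{equation}
For $N=3$ and $N=5$, the bounds are $0.0899$ and $0.0942$, compared with the simulated values $0.093\pm0.004$ and $0.0966$~\cite{gk}. For the infinite stack, (\ref{stack}) excludes the early simulation result $0.074$~\cite{jk87} and the renormalization-group estimate $0.0810$~\cite{david}. It also excludes the central value of $0.101\pm0.002$~\cite{jkm} and all but the upper edge of that error interval. The bound lies $1.2\%$ below the two-loop estimate $0.1041$~\cite{stack} and $3\%$ below the simulation result $0.106$~\cite{gk}.

\section{Summary}

We have shown that the analogy between a confined membrane and a quantum particle is an exact inequality for convex confining potentials, with the best possible constant. The displacement of the membrane at one point was averaged to a functional of the local noise, and this functional served as a trial state for a string. In every order of its expansion, the string pays no more entropy than the membrane. For hard walls this gives $\alpha>\pi^2/128$ and $\alpha_\infty\ge\pi^2/96$ without any assumption on the convergence of a perturbation series. The exact value of $\alpha$, and the choice between $0.0798$ and $0.0821$, remain open.

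\begin{table}[h]
\caption{\label{tab}Values of the elementary bounds on the two weights, rounded upward. For neighboring rows within a block, the larger product plus one quarter of the product of the two absolute differences is less than $1$.}
\begin{ruledtabular}
\begin{tabular}{llccc}
Bounds & Point & $w\le$ & $B\le$ & Product\\ \hline
(\ref{W2}), $B_0$ & $\sigma=1$ & 0.8259 & 1.2084 & 0.9981\\
 & $\sigma=1.1$ & 0.8090 & 1.2147 & 0.9827\\ \hline
(\ref{W2}), $B_1$ & $\sigma=1.1$ & 0.8090 & 1.2204 & 0.9874\\
 & $\sigma=1.7$ & 0.7210 & 1.3415 & 0.9673\\
 & $\sigma=1.93$ & 0.6922 & 1.4413 & 0.9977\\ \hline
(\ref{F0}) with (\ref{A1}), $B_1$ & $R=2.86$ & 0.6940 & 1.4399 & 0.9993\\
 & $R=3$ & 0.6724 & 1.4782 & 0.9940\\
 & $R=3.5$ & 0.6064 & 1.6191 & 0.9819\\
 & $R=4$ & 0.5538 & 1.7661 & 0.9781\\ \hline
(\ref{F0}) with (\ref{A2}), $B_1$ & $R=4$ & 0.5643 & 1.7661 & 0.9967\\
 & $R=4.5$ & 0.5174 & 1.9186 & 0.9927\\
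 & $R=5$ & 0.4773 & 2.0763 & 0.9911\\
 & $R=6$ & 0.4127 & 2.4058 & 0.9929
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
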